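\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\teich}{\mathrm{Teich}}
\newcommand{\belf}{\mathrm{bel}(f)}
\newcommand{\Belf}{\mathrm{Bel}(f)}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ratd}{\mathrm{Rat}_d}
\newcommand{\modspace}{\mathrm{rat}_d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\qc}{\mathrm{QC}}
\newcommand{\orb}{\mathcal{O}}

\title{On the immersion of the dynamical Teichm\"uller space}
\author{Claude}
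\date{Autonomous unpublished manuscript}
\keywords{Rational maps; Teichm\"uller space; Quasiconformal flows}

\begin{document}

\begin{abstract}
We give a short proof that the Teichm\"uller space of a rational map is a complex manifold
immersed in moduli space. It rests on the flow of an invariant quasiconformal vector field and on
Cauchy's formula, and requires no information about the Fatou set or the critical orbits.
\end{abstract}

\maketitle

\section{Notations}

We keep the following conventions from beginning to end:
\begin{itemize}
\item $f$ is a rational map of degree $d\geq 2$ on the Riemann sphere $\rs$.
\item $Z\subset\rs$ consists of three points. We use a coordinate in which $Z=\{0,1,\infty\}$.
\item Beltrami differentials are viewed in this coordinate as elements of $L^\infty(\C)$. Those of
norm less than $1$ are called Beltrami forms.
\item $\phi_\mu$ is the quasiconformal homeomorphism of $\rs$ which has Beltrami form $\mu$ and
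fixes each point of $Z$.
\item For a quasiconformal homeomorphism $\psi$, the maximal dilatation is $K(\psi)$, and
$\psi^*\mu$ is the Beltrami form of $\phi_\mu\circ\psi$.
\end{itemize}

\section{Introduction}

The rational maps of degree $d$ form a complex manifold $\ratd$ of dimension $2d+1$. The M\"obius
group acts on it by conjugation, with orbits $\orb(g)$ and quotient $\modspace$. McMullen and
Sullivan \cite{MS} parametrized the quasiconformal conjugacy class of $f$ in $\modspace$ by a complex
manifold $\teich(f)$, and asked whether the parametrization is an immersion. This is now known to be
true. The purpose of this note is to prove it more simply.

Let $\belf$ be the Banach space of $f$-invariant Beltrami differentials, and $\Belf$ its open unit
ball. A Beltrami form $\mu$ lies in $\Belf$ exactly when
$$\Psi^Z(\mu)=\phi_\mu\circ f\circ\phi_\mu^{-1}$$
is rational. This defines a holomorphic map $\Psi^Z:\Belf\to\ratd$.

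\begin{defi}
Let $\qc(f)$ be the centralizer of $f$ among quasiconformal homeomorphisms of $\rs$. Let $\qc_0(f)$
consist of the elements joined to the identity by an isotopy in $\qc(f)$ of uniformly bounded
dilatation. The Teichm\"uller space $\teich(f)$ is the orbit space of the action
$\mu\mapsto\psi^*\mu$ of $\qc_0(f)$ on $\Belf$, and $\pi:\Belf\to\teich(f)$ is the quotient map.
\end{defi}

The complex structure of $\teich(f)$ is characterized by the requirement that $\pi$ be a holomorphic
split submersion. We will not assume that it exists. The map $\Psi^Z$ induces a map
$\Psi_T:\teich(f)\to\modspace$. Call $Z$ \emph{admissible} if $\qc_0(f)$ fixes it pointwise. Any three
periodic points will do, and the admissible sets are exactly those for which $\Psi^Z$ induces a lift
$\Psi_T^Z:\teich(f)\to\ratd$ of $\Psi_T$ (Lemma \ref{lem:admissible}). As $\modspace$ is only an
orbifold, immersions are defined through these lifts, as in \cite{Ast14}.

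\begin{defi}
The map $\Psi_T$ is called an immersion if, for every admissible $Z$, the lift $\Psi_T^Z$ is an
immersion transverse to the M\"obius orbits. Transversality means that for all $x\in\teich(f)$ and
$g=\Psi_T^Z(x)$, the image of $D\Psi_T^Z(x)$ meets $T_g\orb(g)$ only at $0$.
\end{defi}

\begin{thmM}
For every rational map $f$ of degree $d\geq2$, the space $\teich(f)$ is a complex manifold and
$\Psi_T:\teich(f)\to\modspace$ is an immersion.
\end{thmM}

Three earlier proofs are known to us. Those of Epstein (unpublished, and described in \cite{Ast14})
and Makienko (\cite{Mak10}, see also \cite{Mak01}) go through quadratic differentials and the density
theorem of Bers. The closest to ours is Astorg's (\cite{Ast14}, see also \cite{Ast17}), whose result
was recently applied to hybrid classes in \cite{LSW}. Astorg shows that $\Psi^Z$ has constant rank,
and deduces both the complex structure and the immersion. He obtains constancy by computing the rank.
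That computation takes a gluing theorem for vector fields bounded in the hyperbolic metric, Sullivan's
theorem on wandering domains, a separate study of the five types of periodic Fatou components, and the
dimensions of the Teichm\"uller spaces of punctured spheres and tori.

We borrow from Astorg the plan of proving constant rank first, but we never compute the rank, and all
the tools just listed disappear. An element $\nu$ of $\ker D\Psi^Z(0)$ is the $\dbar$-derivative of an
$f$-invariant vector field. The flow of this field commutes with $f$, so it preserves $\Psi^Z$. The one
analytic fact we need is that, to first order, the flow translates small Beltrami forms in the
direction $\nu$.

\begin{thmA}
Let $\mu,\nu$ be Beltrami differentials. Let $(\psi_t)$ be the flow of the continuous vector field
$\xi$ on $\rs$ which vanishes on $Z$ and satisfies $\dbar\xi=\nu$. Then, for some sequence of
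positive numbers $t_n\to0$, the differentials $\sigma_n=\psi_{t_n}^*(t_n\mu)/t_n$ are bounded in
$L^\infty$ and converge almost everywhere to $\mu+\nu$.
\end{thmA}

Now let $H$ be a complement of $\ker D\Psi^Z(0)$. Theorem A says that the orbits of points of $H$
approach $0$ from every direction. A holomorphic function of $\Psi^Z(\mu)$ which vanishes on $H$
vanishes on these orbits, and Cauchy's formula then forces all its Taylor coefficients to vanish. So
$\Belf$ and $H$ have locally the same image, and the rank is constant.

Flows of quasiconformal vector fields are due to Reimann \cite{Rei}. They have been combined with
quasiconformally invariant function spaces before, for instance in \cite{CJMO}. Integrating an
infinitesimally trivial deformation to a trivial one is a classical theme of Teichm\"uller theory (see
\cite{GL}). Our use of Cauchy's formula adapts the familiar fact that a proper analytic subset has a
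proper tangent cone (see \cite{Whi}). What this note adds is the observation that these ideas suffice
to prove the Main Theorem.

Section \ref{sec:fields} contains no dynamics and ends with the proof of Theorem A. Constancy of the
rank is established in Section \ref{sec:rank}, and the Main Theorem follows in Section \ref{sec:main}.

\section{Quasiconformal vector fields and their flows}\label{sec:fields}

\subsection{Generalities}

\begin{defi}
A continuous vector field $\xi$ on $\rs$ is quasiconformal if the distribution $\dbar\xi$ belongs to
$L^\infty$.
\end{defi}

On $\C$ we identify vector fields with functions. Let $\mathcal W$ be the space of continuous
functions $u:\C\to\C$ whose distributional derivatives are in $L^2_{\mathrm{loc}}$. For a bounded open
set $\Omega\subset\C$, put
$$\|u\|_\Omega=\Big(\int_\Omega|\nabla u|^2\Big)^{1/2}.$$
We use the following textbook facts about quasiconformal maps; see \cite{AB,Ahl,GL,LV}.

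\begin{itemize}
\item[(Q1)] For each $z$, the map $\mu\mapsto\phi_\mu(z)$ is holomorphic. For $\mu\in L^\infty$, the
derivative $\xi_\mu=\frac{d}{dt}\phi_{t\mu}\big|_{t=0}$ is the unique quasiconformal vector field which
vanishes on $Z$ and satisfies $\dbar\xi_\mu=\mu$.
\item[(Q2)] If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then
$\phi_{\mu_n}\to\phi_\mu$ uniformly on $\rs$, and likewise for the inverses.
\item[(Q3)] In any chart, a quasiconformal vector field has local modulus of continuity
$O(\epsilon\log(1/\epsilon))$.
\item[(Q4)] The dilatation $K$ is submultiplicative under composition, and lower semicontinuous under
uniform convergence to a homeomorphism.
\item[(Q5)] If $u\in\mathcal W$ and $\psi$ is a quasiconformal homeomorphism of $\C$, then
$u\circ\psi\in\mathcal W$ and $\|u\circ\psi\|_\Omega^2\leq K(\psi)\|u\|_{\psi(\Omega)}^2$.
\end{itemize}

The seminorm $\|\cdot\|_\Omega$ is lower semicontinuous under uniform convergence. Taking Riemann
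sums, we see that if $u_s\in\mathcal W$ and $u_s(z)$ is continuous in $(s,z)$, then
\begin{equation}\label{eq:mean}
\Big\|\frac1t\int_0^tu_s\,ds\Big\|_\Omega\leq\sup_{0\leq s\leq t}\|u_s\|_\Omega .
\end{equation}
For instance, fix $\mu\in L^\infty$ and $r>0$ with $r\|\mu\|_\infty<1$. For $|t|<r$, Taylor's formula
reads
\begin{equation}\label{eq:taylor}
\phi_{t\mu}=\id+t\xi_\mu+t^2R_t,\qquad
R_t=\frac1{2\pi i}\int_{|s|=r}\frac{\phi_{s\mu}}{s^2(s-t)}\,ds .
\end{equation}
By (Q2), and (Q5) with $u=\id$, the quantity $\|\phi_{s\mu}\|_\Omega$ is bounded on $|s|=r$. So
\eqref{eq:mean} shows that for every $\Omega$, \emph{$\|R_t\|_\Omega$ stays bounded as $t\to0$}. In
particular $\xi_\mu\in\mathcal W$.

\subsection{Flows and the Dirichlet integral}

The next proposition is Reimann's \cite{Rei}. In dimension two it follows quickly from the facts
above, so we include a proof.

\begin{prop}\label{prop:flow}
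A quasiconformal vector field $\xi$ has exactly one integral curve through each point of $\rs$. These
curves form a continuous flow $(\psi_t)_{t\in\R}$ of quasiconformal homeomorphisms, with
$K(\psi_t)\leq e^{2k|t|}$, where $k=\|\dbar\xi\|_\infty$.
\end{prop}

\begin{proof}
Peano's theorem gives integral curves. They are unique by Osgood's criterion
\cite[Chapter III]{Har}, which applies by (Q3) because
$\int_0 d\epsilon/(\epsilon\log(1/\epsilon))$ diverges. As $\rs$ is compact, they form a continuous
flow defined for all times.

Put $\nu=\dbar\xi$. The vector field $h=\xi-\xi_\nu$ is holomorphic, so $\exp(sh)$ is a M\"obius map.
For small $s\in\C$, let $g_s=\exp(sh)\circ\phi_{s\nu}$. Then $g_s(z)$ is continuous in $(s,z)$ and
holomorphic in $s$, and therefore $g_s(z)=z+s\xi(z)+O(s^2)$ locally uniformly in every chart.

We apply Euler's method. Fix $t>0$ and let $z_n\to z$. Consider the broken geodesics which visit the
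iterates $g_{t/n}^{\,j}(z_n)$ at the times $jt/n$, for $0\leq j\leq n$. By the expansion of $g_s$, they
are uniformly Lipschitz and each of their limits is an integral curve issued from $z$. By uniqueness,
$g_{t/n}^{\,n}(z_n)\to\psi_t(z)$. Thus $g_{t/n}^{\,n}\to\psi_t$ uniformly, and (Q4) gives
$$K(\psi_{-t})=K(\psi_t)\leq\lim_{n\to\infty}\Big(\frac{1+kt/n}{1-kt/n}\Big)^n=e^{2kt}.\qedhere$$
\end{proof}

\begin{lem}\label{lem:strong}
Let $(\psi_t)$ be the flow of $\xi_\nu$, where $\nu\in L^\infty$. For every $u\in\mathcal W$ and every
disk $\Delta\subset\C$, we have $\|u\circ\psi_t-u\|_\Delta\to0$ as $t\to0$.
\end{lem}

\begin{proof}
The flow fixes $Z$, so it acts on $\C$. As $t\to0$, we have $K(\psi_t)\to1$ and $\psi_t\to\id$ locally
uniformly. Hence (Q5) gives $\limsup\|u\circ\psi_t\|_\Delta\leq\|u\|_\Delta$. Since
$u\circ\psi_t\to u$ uniformly on $\Delta$, it follows that $\nabla(u\circ\psi_t)\to\nabla u$ weakly in
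$L^2(\Delta)$. In a Hilbert space, weak convergence together with this bound on the norms implies
strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem A]
For small $t>0$, write $\phi_{t\mu}\circ\psi_t=\id+tw_t$. By \eqref{eq:taylor} and the equation of the
flow,
$$w_t=\frac1t\int_0^t\xi_\nu\circ\psi_s\,ds\;+\;\xi_\mu\circ\psi_t\;+\;t\,R_t\circ\psi_t .$$
Let $t\to0$ and use the seminorm $\|\cdot\|_\Delta$ of any disk. The first term tends to $\xi_\nu$ by
Lemma \ref{lem:strong} and \eqref{eq:mean}. The second tends to $\xi_\mu$ by Lemma \ref{lem:strong}.
The third tends to $0$ by (Q5) and the bound on $R_t$. So $\nabla w_t\to\nabla(\xi_\mu+\xi_\nu)$ in
$L^2_{\mathrm{loc}}$, and hence almost everywhere along some sequence $t_n\to0$. Therefore
$$\sigma_n=\frac{\dbar w_{t_n}}{1+t_n\,\partial w_{t_n}}\longrightarrow\dbar(\xi_\mu+\xi_\nu)=\mu+\nu
\qquad\text{almost everywhere.}$$
Finally $K(\phi_{t\mu}\circ\psi_t)\leq K(\phi_{t\mu})K(\psi_t)=1+O(t)$, so $\|\sigma_n\|_\infty$ is
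bounded.
\end{proof}

\section{The deformation map}\label{sec:rank}

From now on we write $\Psi$ for $\Psi^Z$, or $\Psi_f$ when the rational map has to be specified.

\subsection{The differential of $\Psi$}

The setup recalled here is standard; compare \cite{Sul,MS,Ast14}. The tangent space $T_g\ratd$ is the
space of holomorphic sections of the line bundle $g^*T\rs$, which has degree $2d$. By (Q2), for
$\mu_n,\mu\in\Belf$,
\begin{equation}\label{eq:cont}
\Psi(\mu_n)\to\Psi(\mu)\quad\text{whenever }\sup_n\|\mu_n\|_\infty<1\text{ and }\mu_n\to\mu
\text{ almost everywhere.}
\end{equation}
In particular $\Psi$ is continuous. To see that it is holomorphic, pick $2d+1$ distinct points $z_j$.
The map $g=\Psi(\mu)$ solves the equations $g(\phi_\mu(z_j))=\phi_\mu(f(z_j))$, which are holomorphic
in $(g,\mu)$. The implicit function theorem applies, because a section of $g^*T\rs$ with $2d+1$ zeros
is zero.

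Any point $\mu_0\in\Belf$ can be moved to the origin. Put $\phi=\phi_{\mu_0}$ and $g=\Psi_f(\mu_0)$.
The chain rule gives
$$\phi^*\mu=\frac{\mu_0+\theta\,(\mu\circ\phi)}{1+\overline{\mu_0}\,\theta\,(\mu\circ\phi)},
\qquad\theta=\overline{\partial\phi}/\partial\phi .$$
So $\phi^*:\mathrm{Bel}(g)\to\Belf$ is biholomorphic, with inverse $(\phi^{-1})^*$, and
\begin{equation}\label{eq:base}
\phi^*0=\mu_0,\qquad\Psi_f\circ\phi^*=\Psi_g,\qquad\qc_0(g)=\phi\,\qc_0(f)\,\phi^{-1}.
\end{equation}

\begin{defi}
For a vector field $\xi$ on $\rs$, put $\delta\xi=\xi\circ f-Df(\xi)$. We call $\xi$ invariant if
$\delta\xi=0$.
\end{defi}

Differentiate at $t=0$ the identity $\phi_{t\nu}\circ f=\Psi(t\nu)\circ\phi_{t\nu}$, where
$\nu\in\belf$, and its analogue for a family of M\"obius maps. This gives
\begin{equation}\label{eq:diff}
D\Psi(0)\nu=\delta\xi_\nu,\qquad
T_f\orb(f)=\{\delta h:\ h\text{ a holomorphic vector field on }\rs\}.
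\end{equation}

\begin{lem}\label{lem:commute}
The flow $(\psi_t)$ of an invariant quasiconformal vector field $\xi$ lies in $\qc_0(f)$.
\end{lem}

\begin{proof}
Since $Df(\xi)=\xi\circ f$, the curve $t\mapsto f(\psi_t(z))$ is an integral curve of $\xi$ issued from
$f(z)$. By uniqueness, $f\circ\psi_t=\psi_t\circ f$. The isotopy $(\psi_{st})_{0\leq s\leq1}$ has
bounded dilatation by Proposition \ref{prop:flow}.
\end{proof}

\subsection{Constant rank}

The following theorem is the heart of the proof. Submanifolds are embedded, but not necessarily
closed.

\begin{thm}\label{thm:rank}
Every point of $\Belf$ has an open neighborhood $U$ with the following property. There are a complex
submanifold $S\subset\ratd$, an open ball $V$ of a Banach space, and a biholomorphism $U\to S\times V$
whose first component is $\Psi$.
\end{thm}

\begin{proof}
By \eqref{eq:base} we may assume that the point is $0$. Let $N=\ker D\Psi(0)$ and write
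$\belf=H\oplus N$, with $H$ finite-dimensional. The restriction of $\Psi$ to $H$ is an immersion at
$0$. So there are bounded holomorphic coordinates $(x_1,\dots,x_m,y_1,\dots,y_l)$ on a neighborhood $W$
of $f$, with $m=\dim H$, such that each $y_j\circ\Psi$ vanishes near $0$ in $H$. Let
$S=\{y_1=\dots=y_l=0\}\subset W$. Let $B\subset\belf$ be the open ball of center $0$ and radius
$\epsilon<1$, with $\epsilon$ so small that $\Psi(B)\subset W$.

We claim that $\Psi(B)\subset S$. Fix $j$, and let $F=y_j\circ\Psi$, a bounded holomorphic function on
$B$. For $\sigma\in\belf$, expand
$$F(s\sigma)=\sum_{k\geq0}P_k(\sigma)\,s^k,\qquad|s|\,\|\sigma\|_\infty<\epsilon .$$
We show by induction that every $P_k$ vanishes identically on $\belf$. We have $P_0=F(0)=0$. Assume
that $P_0,\dots,P_{k-1}$ vanish identically, and let $\sigma=\mu+\nu$, with $\mu\in H$ and $\nu\in N$.
Take $\psi_t$, $t_n$ and $\sigma_n$ from Theorem A.

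By \eqref{eq:diff} the field $\xi_\nu$ is invariant, so $\psi_t$ commutes with $f$ by Lemma
\ref{lem:commute}. Thus $\phi_{t_n\mu}\circ\psi_{t_n}$ conjugates $f$ to $\Psi(t_n\mu)$. This
homeomorphism fixes $Z$ and has Beltrami form $t_n\sigma_n$. Consequently $\sigma_n\in\belf$ and, for
large $n$,
$$F(t_n\sigma_n)=F(t_n\mu)=0 .$$
Choose $r>0$ with $r\sup_n\|\sigma_n\|_\infty<\epsilon$. By the induction hypothesis,
$s\mapsto s^{-k}F(s\sigma_n)$ is holomorphic near the closed disk $|s|\leq r$, and we have just seen
that it vanishes at $t_n$. For large $n$, Cauchy's formula gives
$$0=\frac1{2\pi i}\int_{|s|=r}\frac{F(s\sigma_n)}{s^k(s-t_n)}\,ds .$$
By \eqref{eq:cont}, $F(s\sigma_n)\to F(s\sigma)$ for each $s$ on the circle. By dominated convergence,
$$0=\frac1{2\pi i}\int_{|s|=r}\frac{F(s\sigma)}{s^{k+1}}\,ds=P_k(\sigma).$$
This completes the induction. So $F=0$ on $B$, and the claim is proved.

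Let $p:\belf\to N$ be the projection along $H$. Since $D\Psi(0)$ maps $H$ isomorphically onto $T_fS$,
the holomorphic map $(\Psi,p):B\to S\times N$ has invertible differential at $0$. The inverse function
theorem gives the result, after shrinking $S$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first check what was said in the introduction about the choice of $Z$.

\begin{lem}\label{lem:admissible}
Any three periodic points of $f$ form an admissible set. The map $\Psi^Z$ factors through $\pi$ if and
only if $Z$ is admissible.
\end{lem}

\begin{proof}
Elements of $\qc(f)$ permute the finitely many fixed points of each iterate of $f$. So an isotopy in
$\qc(f)$ starting at the identity fixes every periodic point.

If $Z$ is admissible and $\psi\in\qc_0(f)$, then $\phi_{\psi^*\mu}=\phi_\mu\circ\psi$, and so
$\Psi(\psi^*\mu)=\Psi(\mu)$. Conversely, suppose that $\Psi$ factors through $\pi$. Let $(\psi_t)$ be
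an isotopy as in the definition of $\qc_0(f)$, and let $M_t$ be the M\"obius map such that
$M_t\circ\psi_t$ fixes $Z$ pointwise. Then $M_t\circ f\circ M_t^{-1}=\Psi(\psi_t^*0)=f$. So $(M_t)$ is
an isotopy in $\qc(f)$ starting at the identity, and it fixes the infinitely many periodic points of
$f$. Hence $M_t=\id$.
\end{proof}

In the rest of this section $Z$ is admissible, so that $\Psi=\Psi_T^Z\circ\pi$. As in \cite{Ast14}, the
complex structure comes from the local product form of $\Psi$.

\begin{coro}\label{coro:structure}
The space $\teich(f)$ carries exactly one complex manifold structure for which $\pi$ is a holomorphic
split submersion. For $U$ and $S$ as in Theorem \ref{thm:rank}, the map $\Psi_T^Z$ is a biholomorphism
from the open set $\pi(U)$ onto $S$.
\end{coro}

\begin{proof}
Give $\teich(f)$ the quotient topology. The map $\pi$ is open, since $\qc_0(f)$ acts by
homeomorphisms.

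Let $\mu_0,\mu_1\in U$ satisfy $\Psi(\mu_0)=\Psi(\mu_1)$. As $V$ is a ball, they are joined by a path
$(\mu_t)$ in $U$ along which $\Psi$ is constant. The maps $\alpha_t=\phi_{\mu_0}^{-1}\circ\phi_{\mu_t}$
commute with $f$, have uniformly bounded dilatation, and form an isotopy by (Q2). Hence
$\alpha_1\in\qc_0(f)$. Since $\mu_1=\alpha_1^*\mu_0$, we get $\pi(\mu_0)=\pi(\mu_1)$.

Thus $\Psi_T^Z:\pi(U)\to S$ is bijective. It is continuous and open because $\Psi:U\to S$ is. We take
these homeomorphisms as charts. The transition between two of them, with targets $S$ and $S'$, is the
identity map of a subset of $\ratd$ which is open in both submanifolds, so it is holomorphic. Read in
a chart, $\pi|_U$ is the projection $S\times V\to S$, which is a split submersion.

To see that $\teich(f)$ is Hausdorff, consider the distance $\log K(\phi_\mu\circ\phi_{\mu'}^{-1})$. It
defines the topology of $\Belf$, and $\qc_0(f)$ acts by isometries. The orbits are closed, because
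points are closed in a locally Euclidean space. So the quotient is metrizable.

Finally, a split submersion has local holomorphic sections. The identity map between two structures as
in the statement is therefore holomorphic in both directions. This proves uniqueness. In particular
the structure does not depend on $Z$, and it is that of \cite{MS}.
\end{proof}

\begin{thmM}
For every admissible $Z$, the map $\Psi_T^Z:\teich(f)\to\ratd$ is an immersion transverse to the
M\"obius orbits.
\end{thmM}

\begin{proof}
By Corollary \ref{coro:structure}, $\Psi_T^Z$ is locally a biholomorphism onto a submanifold, so it is
an immersion. Its differential at $\pi(\mu)$ has the same image as $D\Psi(\mu)$. By \eqref{eq:base},
the set $Z$ is also admissible for $\Psi(\mu)$, and it is enough to check transversality at $\mu=0$.

Every invariant quasiconformal vector field vanishes on $Z$, because its flow lies in $\qc_0(f)$ and so
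fixes $Z$. Now suppose that $D\Psi(0)\nu\in T_f\orb(f)$. By \eqref{eq:diff}, we have
$\delta\xi_\nu=\delta h$ for some holomorphic vector field $h$. Then $\xi_\nu-h$ is invariant, so it
vanishes on $Z$, as does $\xi_\nu$. Thus $h$ has three zeros, whence $h=0$ and
$D\Psi(0)\nu=\delta h=0$.
\end{proof}

The proof also recovers Astorg's description of the tangent space and the bound of McMullen and
Sullivan on the dimension.

\begin{coro}
We have $\dim\teich(f)\leq2d-2$ and
$$T_{\pi(0)}\teich(f)=\belf\big/\{\dbar\xi:\ \xi\text{ an invariant quasiconformal vector field}\}.$$
\end{coro}

\begin{proof}
Since $\Psi_T^Z$ is an immersion, $\ker D\pi(0)=\ker D\Psi(0)=\{\nu\in\belf:\delta\xi_\nu=0\}$. If
$\xi$ is any invariant quasiconformal vector field, then $\nu=\dbar\xi$ lies in $\belf$, and
$\xi=\xi_\nu$ because $\xi$ vanishes on $Z$. This gives the formula. The case $\nu=0$ shows that
$\delta$ is injective on holomorphic vector fields, so $\dim T_f\orb(f)=3$. By transversality,
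$\dim\teich(f)\leq(2d+1)-3$.
\end{proof}

\begin{thebibliography}{CJMO18}

\bibitem[AB60]{AB}
Lars V. Ahlfors and Lipman Bers.
\newblock Riemann's mapping theorem for variable metrics.
\newblock {\em Annals of Mathematics}, 72:385--404, 1960.

\bibitem[Ahl06]{Ahl}
Lars V. Ahlfors.
\newblock {\em Lectures on Quasiconformal Mappings}, second edition.
\newblock American Mathematical Society, 2006.

\bibitem[Ast14]{Ast14}
Matthieu Astorg.
\newblock On the dynamical Teichm\"uller space.
\newblock arXiv:1406.1464, 2014.

\bibitem[Ast17]{Ast17}
Matthieu Astorg.
\newblock The Teichm\"uller space of a rational map immerses into moduli space.
\newblock {\em Advances in Mathematics}, 313:991--1023, 2017.

\bibitem[CJMO18]{CJMO}
Albert Clop, Renjin Jiang, Joan Mateu and Joan Orobitg.
\newblock A note on transport equation in quasiconformally invariant spaces.
\newblock {\em Advances in Calculus of Variations}, 11, 2018.

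\bibitem[GL00]{GL}
Frederick P. Gardiner and Nikola Lakic.
\newblock {\em Quasiconformal Teichm\"uller Theory}.
\newblock American Mathematical Society, 2000.

\bibitem[Har64]{Har}
Philip Hartman.
\newblock {\em Ordinary Differential Equations}.
\newblock Wiley, 1964.

\bibitem[LSW26]{LSW}
Miaokeyan Lin, Weixiao Shen and Yimin Wang.
\newblock Complex analytic structure of hybrid classes of generalized polynomial-like mappings.
\newblock arXiv:2610.25983, 2026.

\bibitem[LV73]{LV}
Olli Lehto and Kaarlo I. Virtanen.
\newblock {\em Quasiconformal Mappings in the Plane}, second edition.
\newblock Springer, 1973.

\bibitem[Mak01]{Mak01}
Peter M. Makienko.
\newblock Remarks on Ruelle operator and invariant line fields problem.
\newblock arXiv:math/0110093, 2001.

\bibitem[Mak10]{Mak10}
Peter M. Makienko.
\newblock Remarks on the dynamic of the Ruelle operator and invariant differentials.
\newblock {\em Dal'nevost. Mat. Zh.}, pages 180--205, 2010.

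\bibitem[MS98]{MS}
Curtis T. McMullen and Dennis P. Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic
dynamical system.
\newblock {\em Advances in Mathematics}, 135:351--395, 1998.

\bibitem[Rei76]{Rei}
Hans Martin Reimann.
\newblock Ordinary differential equations and quasiconformal mappings.
\newblock {\em Inventiones Mathematicae}, 33:247--270, 1976.

\bibitem[Sul85]{Sul}
Dennis P. Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on
wandering domains.
\newblock {\em Annals of Mathematics}, 122:401--418, 1985.

\bibitem[Whi72]{Whi}
Hassler Whitney.
\newblock {\em Complex Analytic Varieties}.
\newblock Addison-Wesley, 1972.

\end{thebibliography}

\end{document}
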